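# Phase transitions for the certification of non-convex M-estimators in index models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which lower bounds on the minimum of a non-convex empirical risk can be proved in polynomial time. The covariates are Gaussian, the response follows a single- or multi-index model, and $n/p\to\delta\in(1,\infty)$. For every pseudo-Lipschitz loss, including the loss of a two-layer network of fixed width, we identify a critical value $\mathcal V$. Every bound below $\mathcal V$ is certified by a polynomial-time algorithm. An efficient algorithm certifying a bound above $\mathcal V$ would detect, from linearly many samples, a hidden non-Gaussian direction whose first two moments are Gaussian, a task that is believed to be intractable. For unregularized single-index estimators, $\mathcal V$ is given by the Hilbert-space problem of Koriyama and Bellec (2025) with one more variable and one more constraint. When this variable vanishes at the optimum, our algorithm returns an approximate global minimizer together with a proof of its optimality.

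## 1. Introduction

We observe independent pairs $(x_i,y_i)\in\mathbb R^p\times\mathbb R$, $i\le n$, with $x_i\sim N(0,I_p)$. The response depends on $x_i$ only through $W^\top x_i$, where $W\in\mathbb R^{p\times r}$ is unknown and has orthonormal columns. The pair $(W^\top x_i,y_i)$ has the law of a fixed pair $(U,Y)$. An M-estimator with $k$ indices is a minimizer in
$$
H_*=\inf_{B\in\mathbb R^{p\times k},\ \|B\|_F\le R}H(B),\qquad H(B)=\frac1n\sum_{i=1}^n\ell_{y_i}(B^\top x_i). \tag{1}
$$
Here $R\in(0,\infty]$, and $R=\infty$ is the unregularized case. We keep $k,r,R$ fixed and let $n/p\to\delta\in(1,\infty)$.

For convex losses with $k=r=1$ and $R=\infty$, the problem is well understood. Candès and Sur (2020) found the threshold for the existence of the logistic estimator, and Sur and Candès (2019) described that estimator by three nonlinear equations. Koriyama and Bellec (2025) extended the threshold to other convex losses. They also proved that the equations are solvable exactly when the infimum
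$$
\inf_{a\in\mathbb R,\ v\in\mathcal H}\ \mathbb E\,\ell_Y(aU+v)\quad\text{subject to}\quad \|v\|\sqrt{1-\delta^{-1}}\le\mathbb E[vG] \tag{2}
$$
is attained. Here $G\sim N(0,1)$ is independent of $(U,Y)$, and $\mathcal H$ is the space of square integrable functions of $(G,U,Y)$. Asgari, Montanari and Saeed (2025) treat convex losses with several indices.

For non-convex losses, Vilucchio et al. (2025) and Montanari and Saeed (2026) give conditions under which formulas of this type persist. Montanari and Zhou (2026) study the values reached by message passing algorithms. Parisi-type formulas are now known for perceptron models (OpenAI, 2026; see Chen and Mourrat, 2026, for further references).

These works describe typical data sets. Convexity also gives a guarantee for the data set in hand: by duality, one can prove that no other parameter fits better. To ask how much of this guarantee survives, call an algorithm a *certificate* if its output $\mathsf C\in[-\infty,\infty)$ satisfies
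$$
\mathsf C\le H_*\quad\text{for every data set, whether or not it follows the model.}
$$
We judge a certificate by its value on data from the model.

The closest earlier results are those of Bandeira, Kunisky and Wein (2020a,b). They maximize a Gaussian quadratic form over the hypercube or over nonnegative unit vectors. Under a hardness conjecture, they show that no efficient certificate improves on the top eigenvalue. Their method is *quiet planting*: a very good solution is hidden in the data in a way that cannot be detected efficiently. They leave the design of optimal quiet plantings for general problems as an open question.

This paper has two aims:

- To determine the best value of a polynomial-time certificate for (1), for an arbitrary loss, by constructing a certificate and a quiet planting that match.
- To give a criterion under which a non-convex M-estimator can be computed and proved optimal in polynomial time.

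## 2. Main Result

We begin with three losses to keep in mind.

**Example 2.1 (Robust regression).** Here $k=1$ and $\ell_y(t)=\varrho(y-t)$, where $\varrho''$ is bounded but may change sign.

**Example 2.2 (Phase retrieval).** Here $k=1$ and $\ell_y(t)=(|t|-y)^2$.

**Example 2.3 (Two-layer networks).** Here $\ell_y(t)=(y-\sum_{j\le k}c_jf(t_j))^2$, with fixed weights $c_j$ and a Lipschitz activation $f$.

All three losses have the following regularity.

**Assumption 2.4.** We have $\mathbb EY^2<\infty$, and for some $K$ and all $y,y'\in\mathbb R$, $t,t'\in\mathbb R^k$,
$$
|\ell_y(t)-\ell_{y'}(t')|\le K(1+|y|+|y'|+|t|+|t'|)(|y-y'|+|t-t'|).
$$

This assumption is in force throughout. We call the loss *coercive* if $\ell_y(t)\ge c|t|^2-C(1+y^2)$ for some $c,C>0$.

**Definition 2.5.** Let $a\in\mathbb R^{r\times k}$, and let $Z,\phi,Z',\phi'$ be square integrable random vectors in $\mathbb R^k$, defined jointly with $(U,Y)$. The tuple $(a,Z,\phi,Z',\phi')$ is *admissible* if:

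1. $Z$ is centered Gaussian and independent of $(U,Y)$, and $\mathbb E\phi\phi^\top\preceq\mathbb EZZ^\top$.
2. Given $(U,Y,Z,\phi)$, both $Z'$ and $\phi'$ are centered, and the conditional covariance of $Z'$ is deterministic. Moreover $\mathbb E\phi'\phi'^\top\preceq\mathbb EZ'Z'^\top$.
3. The *size* $\varsigma=(\|a\|_F^2+\mathbb E|Z|^2+\mathbb E|Z'|^2)^{1/2}$ is at most $R$.

The critical value is the infimum over admissible tuples
$$
\mathcal V=\inf\ \mathbb E\,\ell_Y(T),\qquad T=a^\top U+\Big(Z+\frac{\phi}{\sqrt\delta}\Big)+\Big(Z'+\frac{\phi'}{\sqrt\delta}\Big). \tag{3}
$$

The two brackets obey similar constraints, but $Z'$ need not be Gaussian. For a convex loss, Jensen's inequality lets us drop the second bracket. If also $k=r=1$ and $R=\infty$, what remains is (2).

Algorithms use real arithmetic and may contain finitely many constants that depend on the model. They can evaluate $\ell$ and sample Gaussian variables and $(U,Y)$. As is customary, we ignore rounding errors in semidefinite programming. "With high probability" means with probability tending to one.

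**Theorem 2.6 (Below $\mathcal V$).** Suppose that $R<\infty$ or that the loss is coercive. For every $h<\mathcal V$ there is a polynomial-time certificate, which does not use $W$, such that $\mathsf C\ge h$ with high probability.

The converse is a reduction from the following testing problem. Fix a law $\pi$ on a finite set of labels. For each label $\alpha$, fix a law $\nu_\alpha$ on $\mathbb R^k$ with mean $0$ and covariance $I_k$. We require each $\nu_\alpha$ to be a finite mixture of Gaussians with covariance $\eta_0^2I_k$, for some $\eta_0\in(0,1)$. One observes $n$ pairs $(\alpha_i,z_i)$, with $\alpha_i\sim\pi$ and $z_i\in\mathbb R^{k\times m}$.

- Under the null, the pairs are i.i.d., and $z_i$ is a standard Gaussian matrix independent of $\alpha_i$.
- Under the alternative, a unit vector $\theta\in\mathbb R^m$ is drawn uniformly. Given $\theta$, the pairs are i.i.d., with $z_i\theta\sim\nu_{\alpha_i}$. The matrix $z_i(I-\theta\theta^\top)$ is independent of $(\alpha_i,z_i\theta)$ and has its null law.

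**Hypothesis 2.7.** For every such $(\pi,\nu)$, if $n=O(m)$, then the power of every polynomial-time test exceeds its level by at most $o(1)$.

This is non-Gaussian component analysis with labels (Diakonikolas, Kane and Stewart, 2017). For $k=1$ it is detection in a single-index model with generative exponent at least three. There, statistical query and low-degree algorithms need about $m^{3/2}$ samples (Damian et al., 2024), far more than the hypothesis allows. For every $k$, Lemma E.1 shows that polynomials of degree $o(m)$ fail. The smoothing by $\eta_0$ is needed because lattice methods solve noiseless instances (Zadik et al., 2022).

**Theorem 2.8 (Above $\mathcal V$).** Let $R\le\infty$ and $h>\mathcal V$. There are $(\pi,\nu)$, a constant $\kappa>0$ and a randomized polynomial-time map with the following property. Given $W$ and $n$ samples of the testing problem with $m=\lfloor\kappa n\rfloor$, the map returns a data set $(x_i,y_i)_{i\le n}$ such that:

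- under the null, the data set has exactly the law of the index model;
- under the alternative, $H_*\le h$ with high probability.

Hence, under Hypothesis 2.7, every polynomial-time certificate satisfies $\mathbb P(\mathsf C>h)\to0$ in the index model, even if it knows $W$.

Under the hypothesis, therefore, certification has a sharp transition at $\mathcal V$. The reduction itself is unconditional, as are Theorem 2.6 and the next result.

Call problem (3) *tight* if $\mathbb E|Z'|^2\to0$ along every minimizing sequence.

**Theorem 2.9 (Certified global optimization).** Suppose that $R<\infty$ or that the loss is coercive, and that (3) is tight. Then $H_*\to\mathcal V$ in probability. For every $\varepsilon>0$, a polynomial-time algorithm returns a certificate $\mathsf C$ and a feasible $\hat B$ such that, with high probability,
$$
\mathsf C\le H_*\le H(\hat B)\le\mathsf C+\varepsilon .
$$

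The theorem needs no convexity, differentiability or initialization near the signal. The algorithm solves a number of semidefinite programs that is bounded in $n$. Our bound on that number is very large, and we do not propose the algorithm as a practical method.

## 3. Infinite Dimensional Optimization Problem

This section explains the two brackets in (3) and outlines the proofs. The central object is the *two-moment envelope*
$$
\tilde\ell_y(\mu,S)=\inf\{\mathbb E\,\ell_y(T):\ \mathbb ET=\mu,\ \operatorname{Cov}T=S\}.
$$
We write $\tilde\ell_y[T]$ for its value at the mean and covariance of a random vector $T$.

The first bracket can always be generated one Gaussian vector at a time.

**Lemma 3.1 (Normal form).** Every admissible tuple can be replaced by one with the same $T$ and the same size, in which $\phi$ is a function of $(U,Y,Z)$ and
$$
Z=\sum_{j\ge1}w_j^\top G_j,\qquad \phi=\sum_{j\ge1}w_j^\top\psi_j\qquad\text{in }L^2 .
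$$
Here:

- the $w_j$ are deterministic $k\times k$ matrices;
- the $G_j$ are i.i.d. $N(0,I_k)$ and independent of $(U,Y)$;
- $\psi_j$ is a function of $(U,Y,G_1,\dots,G_{j-1})$, with $\mathbb E\psi_j\psi_j^\top\preceq I$ and $\mathbb E\psi_i\psi_j^\top=0$ for $i\ne j$;
- condition 2 of Definition 2.5 holds given $(U,Y,G_1,G_2,\dots)$.

This gives a simpler formula for one index.

**Proposition 3.2.** Let $k=r=1$. Then $\mathcal V=\inf\mathbb E\,\tilde\ell_Y(aU+v,s^2)$. The infimum is over $a\in\mathbb R$, $\sigma,\rho\ge0$ and $v,s\in\mathcal H$ with $s\ge0$, subject to
$$
a^2+\sigma^2+\rho^2\le R^2,\qquad \|v-\sigma G\|\le\sigma/\sqrt\delta,\qquad \|s-\rho\|\le\rho/\sqrt\delta .
$$
For $R=\infty$ the constraints reduce to
$$
\|v\|\sqrt{1-\delta^{-1}}\le\mathbb E[vG],\qquad \|s\|\sqrt{1-\delta^{-1}}\le\mathbb E[s]. \tag{4}
$$

The first constraint in (4) is that of (2). The second is the same constraint with the constant $1$ in place of $G$.

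*Below the critical value.* Fix the data, and relax (1) by letting $B$ be random. The relaxed risk
$$
\tilde H(B)=\frac1n\sum_i\tilde\ell_{y_i}[B^\top x_i]
$$
is convex in the first two moments of $B$. If its minimizer has a large variance in some direction, we branch on that direction. After boundedly many steps, all the variances are small. It remains to bound $\tilde H$ at such solutions.

**Proposition 3.3.** Let $R<\infty$ and $\varepsilon>0$. There is $\tau>0$ such that the following holds with high probability over the data. For every random matrix $B$ with $\mathbb E\|B\|_F^2\le R^2$ and $\operatorname{Cov}(\operatorname{vec}B)\preceq\tau I$, some admissible tuple satisfies
$$
\mathbb E\,\ell_Y(T)\le\tilde H(B)+\varepsilon,\qquad \mathbb E|Z'|^2\ge\operatorname{tr}\operatorname{Cov}(\operatorname{vec}B)-\varepsilon .
$$

The proof splits $B$ in two. One part lies in a subspace of bounded dimension and produces the first bracket of (3). The other part matters only through quadratic forms in Wishart matrices, and produces the second.

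*Above the critical value.* We build a Gaussian design one block of columns at a time. Finitely many columns realize the first bracket. Further columns realize the covariance of the second bracket, simultaneously for an $m$-dimensional family of parameters. Under the null, a typical member of this family has conditionally Gaussian fitted values. Under the alternative, the member indexed by $\theta$ has whichever law suits the loss best.

Several ingredients are adapted from earlier work. Removing directions of large variance is the idea of global correlation rounding (Barak, Raghavendra and Steurer, 2011). Frobenius penalties on moment matrices appear in Raghavendra and Yau (2020). Our splitting of $B$ is an energy increment argument (Frieze and Kannan, 1999). The sequential construction uses Gaussian conditioning (Bolthausen, 2014) with orthogonal increments, as in incremental message passing (Montanari, 2019). Planting in a subspace of small linear dimension is due to Bandeira, Kunisky and Wein (2020a).

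## 4. Explicit Cases

We now evaluate (3) in three cases with $k=r=1$. Statements in this section about what cannot be certified rely on Hypothesis 2.7.

**Corollary 4.1 (Convex envelope).** Let $R=\infty$ and $\ell\ge0$, and suppose that $\liminf_{|t|\to\infty}\ell_y(t)/t^2=0$ for every $y$. Then $\mathcal V$ is the value of (2) for the convex envelope $\ell_y^{**}$.

For such losses, the convex problem (2) is thus also the limit on what can be certified. For a bounded loss, such as Tukey's, it gives $\mathcal V=\mathbb E\inf_t\ell_Y(t)$. No efficient certificate then improves on minimizing each term of (1) separately, at any $\delta$.

**Corollary 4.2 (Refuting phase retrieval).** In Example 2.2, let $R=\infty$, and let $Y\ge0$ be nonconstant and independent of $U$. Then
$$
\mathcal V=\frac1\delta\Big(\sqrt{(\delta-1)\operatorname{Var}Y}-\mathbb EY\Big)_+^2 .
$$
On the other hand, for every $\delta>1$ there is $c>0$ such that $H_*\ge c$ with high probability.

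Such measurements fit no signal once $\delta>1$. Yet a constant positive lower bound on the risk can be certified if and only if
$$
\delta>\mathbb EY^2/\operatorname{Var}Y .
$$
If $Y$ is the absolute value of a Gaussian variable with mean zero, this threshold is $\pi/(\pi-2)\approx2.75$.

**Corollary 4.3 (Robust regression).** In Example 2.1, let $\varrho''$ be uniformly continuous. Let $Y=\beta U+\mathsf e$, with $\mathsf e$ independent of $U$ and $|\beta|<R<\infty$. Put
$$
\lambda(u)=\inf_{t\ne0}\frac{\varrho(u+t)-\varrho(u)-\varrho'(u)t}{t^2}.
$$

- If $\mathbb E\lambda(\mathsf e)>0$, then (3) is tight for all large $\delta$.
- If $\mathbb E\lambda(\mathsf e)<0$, there is $c>0$ such that $\mathcal V\le\mathbb E\varrho(\mathsf e)-c$ for every $\delta$.

In the second case, efficient certificates stay a fixed distance below the risk of the true coefficient, however large $\delta$ is. Since $\lambda\le\varrho''/2$, the first condition is stronger than the classical curvature condition $\mathbb E\varrho''(\mathsf e)>0$.

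## A. Set up for the infinite-dimensional problem

We write $\|\cdot\|$ for the $L^2$ norm of a random vector and $N^+$ for the pseudoinverse of a matrix. A random vector is *standardized* if it has mean zero and identity covariance. Probability spaces are enlarged when needed.

**Lemma A.1.**

1. If $\zeta$ is centered with covariance $NN^\top$, then $\zeta=N\xi$ for some standardized $\xi$.
2. For random vectors $T,T'$ on a common space,
$$
|\tilde\ell_y[T]-\tilde\ell_{y'}[T']|\le K(1+|y|+|y'|+\|T\|+\|T'\|)(|y-y'|+\|T-T'\|).
$$

*Proof.* For part 1, take $\xi=N^+\zeta+(I-N^+N)g$, with $g$ an independent standard Gaussian vector.

For part 2, use part 1 to write $T=\mu+N\xi_0$ and $T'=\mu'+N'\xi_0$, with $\xi_0\in\mathbb R^{2k}$ standardized. By part 1 again, $\tilde\ell_y[T]=\inf_\xi\mathbb E\ell_y(\mu+N\xi)$ over standardized $\xi\in\mathbb R^{2k}$, and likewise for $T'$. The $L^2$ norms of $\mu+N\xi$, of $\mu'+N'\xi$ and of their difference do not depend on $\xi$. Apply Assumption 2.4 and the Cauchy–Schwarz inequality. ∎

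Let $X$ be the design matrix. The event
$$
\mathcal E=\Big\{\|X\|_{\rm op}\le3\sqrt n,\ \ \textstyle\sum_iy_i^2\le(1+\mathbb EY^2)n\Big\}
$$
holds with high probability. On $\mathcal E$, for $R<\infty$ and random matrices with $\mathbb E\|B\|_F^2,\mathbb E\|B'\|_F^2\le R^2$, Lemma A.1 gives
$$
|\tilde H(B)-\tilde H(B')|\le C\,(\mathbb E\|B-B'\|_F^2)^{1/2}. \tag{5}
$$
Similarly, $\mathbb E\ell_Y(T)$ is Lipschitz in $(Y,T)$ on bounded subsets of $L^2$.

An admissible tuple has $\|a^\top U+Z+Z'\|=\varsigma$ and $\|\phi+\phi'\|\le\varsigma$. Therefore
$$
(1-\delta^{-1/2})\varsigma\le\|T\|\le(1+\delta^{-1/2})\varsigma. \tag{6}
$$

### A.1 Proof of Lemma 3.1

Let $Q=\mathbb EZZ^\top$, $Z_0=0$ and $Q_0=0$. Suppose that $Z_1,\dots,Z_j$ have been built, with independent Gaussian increments and $\operatorname{Cov}Z_j=Q_j$, and that $Z-Z_j$ is independent of them. Put
$$
\phi_j=\mathbb E[\phi\mid U,Y,Z_1,\dots,Z_j],\qquad Q_{j+1}=\mathbb E\phi_j\phi_j^\top .
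$$
Since $(\phi_j)$ is a martingale, $Q_j\preceq Q_{j+1}\preceq\mathbb E\phi\phi^\top\preceq Q$. Using fresh Gaussian noise, we can thus split $Z-Z_j$ into independent Gaussian vectors $Z_{j+1}-Z_j$ and $Z-Z_{j+1}$, with covariances $Q_{j+1}-Q_j$ and $Q-Q_{j+1}$. We take both to be linear in $Z-Z_j$ and the noise.

The martingales $Z_j$ and $\phi_j$ converge in $L^2$ to limits $\bar Z$ and $\bar\phi$. Both limits have second moment $\bar Q=\lim Q_j$. Given $\bar Z$, the sequence $(Z_j)$ is independent of $(U,Y,\phi)$, by the Markov property. Hence $\bar\phi$ is a function of $(U,Y,\bar Z)$.

Set $w_j=(Q_j-Q_{j-1})^{1/2}$ and $\psi_j=w_j^+(\phi_{j-1}-\phi_{j-2})$, with $\phi_{-1}=0$. Write $Z_j-Z_{j-1}=w_jG_j$, completing $G_j$ with fresh noise on the kernel of $w_j$. The stated properties of $\psi_j$ follow from the orthogonality of martingale increments.

The new tuple is
$$
(a,\ \bar Z,\ \bar\phi,\ Z'+Z-\bar Z,\ \phi'+\phi-\bar\phi).
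$$
Given $(U,Y,G_1,G_2,\dots)$, the vector $Z-\bar Z$ is $N(0,Q-\bar Q)$, and $\phi-\bar\phi$ is centered. The unconditional second moment of $\phi-\bar\phi$ is at most $Q-\bar Q$. Given $(U,Y,Z,\phi)$ and all the added noise, $Z'$ and $\phi'$ keep their conditional moments, so all cross terms vanish. This proves condition 2 and shows that the size is unchanged. ∎

### A.2 Proof of Proposition 3.2

Take a tuple in normal form and write $Z=\sigma G$. Set
$$
v=Z+\phi/\sqrt\delta,\qquad \rho=\|Z'\|,\qquad s^2=\mathbb E[(Z'+\phi'/\sqrt\delta)^2\mid U,Y,G].
$$
The conditional triangle inequality gives $|s-\rho|^2\le\mathbb E[\phi'^2\mid U,Y,G]/\delta$. So the constraints hold, and $\mathbb E\ell_Y(T)\ge\mathbb E\tilde\ell_Y(aU+v,s^2)$.

Conversely, take a feasible $(a,\sigma,\rho,v,s)$. Choose $\xi$, standardized given $(U,Y,G)$, so that $aU+v+s\xi$ nearly attains the envelope. The choice can be made measurably, because standardized laws are separable in the Wasserstein distance $W_2$. The tuple
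$$
\big(a,\ \sigma G,\ \sqrt\delta(v-\sigma G),\ \rho\xi,\ \sqrt\delta(s-\rho)\xi\big)
$$
is admissible and has $T=aU+v+s\xi$.

Finally, $(1-\delta^{-1})\sigma^2-2\sigma\mathbb E[vG]+\|v\|^2\le0$ has a solution $\sigma\ge0$ exactly when the first inequality of (4) holds. The same computation applies to $s$. ∎

## B. Two facts on Gaussian matrices

### B.1 Designs with prescribed columns

Take $n\times d_j$ matrices $\mathbf G_j,\Psi_j$ and deterministic matrices $0\preceq\Gamma_j\preceq I_{d_j}$, for $j\le J$. Assume that $d=\sum_jd_j\le p-r$. We build an $n\times(p-r)$ matrix from them.

First append $d$ rows. Let $\hat{\mathbf G}_j$ be $\mathbf G_j$ with fresh standard Gaussian rows added. Let $[\hat\Psi_1,\dots,\hat\Psi_J]$ be $n^{-1/2}[\Psi_1,\dots,\Psi_J]$ stacked above the block diagonal matrix with blocks $(I-\Gamma_j)^{1/2}$.

Next orthonormalize. Starting from $\Pi_0=I$, let $F_j$ be the polar factor of $\Pi_{j-1}\hat\Psi_j$, and put $\Pi_j=\Pi_{j-1}-F_jF_j^\top$. If the rank is deficient, complete $F_j$ by a fixed rule to $d_j$ orthonormal columns in the range of $\Pi_{j-1}$.

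Let $\Delta_j$ be the square root of a fresh $d_j\times d_j$ standard Wishart matrix with $q_j=p-r-\sum_{i<j}d_i$ degrees of freedom. Let $\hat{\mathbf G}_*$ be a fresh standard Gaussian matrix with $p-r-d$ columns. Set
$$
\hat X_j=F_j\Delta_j+\Pi_j\hat{\mathbf G}_j,\qquad \hat X_*=\Pi_J\hat{\mathbf G}_* .
$$
Deleting the appended rows gives $[X_1,\dots,X_J,X_*]$.

**Lemma B.1.**

(a) Suppose that the $\mathbf G_j$ are independent standard Gaussian matrices, independent of a random element $\mathcal I$. Suppose that $\Psi_j$ is a function of $\mathcal I,\mathbf G_1,\dots,\mathbf G_{j-1}$. Then $[X_1,\dots,X_J,X_*]$ times an independent Haar orthogonal matrix is standard Gaussian and independent of $\mathcal I$. More generally, given the first $j$ steps, $[\hat X_{j+1},\dots,\hat X_*]$ times an independent Haar matrix has the law of $\Pi_j\mathbf G$, with $\mathbf G$ standard Gaussian.

(b) Let the inputs have any law, and let $\eta>0$ be small enough in terms of $J$. Suppose that $\sqrt{d/n}\le\eta$ and that, with high probability, for all $i\le j$,
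$$
\|\mathbf G_j\|_{\rm op}\le2\sqrt n,\qquad \|\Psi_i^\top\Psi_j/n-1_{i=j}\Gamma_j\|_{\rm op}\le\eta,\qquad \|\Psi_i^\top\mathbf G_j/n\|_{\rm op}\le\eta .
$$
Then $\|X_j-\mathbf G_j-\delta^{-1/2}\Psi_j\|_{\rm op}\le C_{J,\delta}\,\eta\sqrt n$ for all $j$, with high probability.

*Proof.* (a) After multiplication by a Haar matrix, the law of a matrix $A$ depends only on the law of $AA^\top$. We prove the general claim by downward induction on $j$. It holds for $j=J$ by definition.

Condition on the first $j-1$ steps, which determine $F_j$. Let $\mathbf G$ be standard Gaussian with $q_j$ columns. Write the polar decomposition $F_j^\top\mathbf G=\Delta O_1^\top$, and complete $O_1$ to an orthogonal matrix $[O_1,O_2]$. Then
$$
\Pi_{j-1}\mathbf G\,[O_1,O_2]=[\,F_j\Delta+\Pi_j\mathbf GO_1,\ \ \Pi_j\mathbf GO_2\,].
$$
The matrix $\Delta$ has the law of $\Delta_j$, and $\Pi_j\mathbf G$ is independent of $(\Delta,O_1,O_2)$. So the right side is distributed as $\hat X_j$ followed by $\Pi_j$ times an independent Gaussian matrix. The claim for $j$ now gives the claim for $j-1$. The case $j=0$ is the first assertion.

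(b) The Gram matrix of $[\hat\Psi_1,\dots,\hat\Psi_J]$ is within $J\eta$ of the identity. By induction on $j$, $\|F_j-\hat\Psi_j\|_{\rm op}\le C\eta$.

Gaussian singular value bounds (Vershynin, 2012, Corollary 5.35) give $\|\Delta_j-\sqrt pI\|_{\rm op}\le C\eta\sqrt n$. They also bound the operator norm of the appended Gaussian rows by $C\eta\sqrt n$. Hence $\|F_i^\top\hat{\mathbf G}_j\|_{\rm op}\le C\eta\sqrt n$ for $i\le j$. So $\hat X_j$ is within $C\eta\sqrt n$ of $\sqrt p\,\hat\Psi_j+\hat{\mathbf G}_j$. Delete the appended rows and use $p/n\to\delta^{-1}$. ∎

### B.2 Quadratic forms in Wishart matrices

Fix finitely many weights $\pi_\alpha>0$ with sum one. Let $\Omega_\alpha=n^{-1}\mathbf G_\alpha^\top\mathbf G_\alpha$, where the $\mathbf G_\alpha$ are independent standard Gaussian matrices of size $n_\alpha\times q$. Assume that $n_\alpha/n\to\pi_\alpha$ and $q/n\to\delta^{-1}$.

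We use the following published result.

**Strong asymptotic freeness.** For every self-adjoint polynomial with fixed matrix coefficients, its extreme eigenvalues at $(\Omega_\alpha)$ converge in probability to its spectral edges at a free family $(\omega_\alpha)$. Here $\delta\omega_\alpha$ is free Poisson with rate $\delta\pi_\alpha$.

This is due to Haagerup and Thorbjørnsen (2005) and Schultz (2005). The real Wishart case is written out in Lodhia, Levin and Levina (2019, Appendix B). See Male (2012) for the passage to matrix coefficients.

Let $\alpha\sim\pi$. Let $\mathcal C$ be the set of families $(Q',(S_\alpha))$ for which some $Z',\phi'$, centered given $\alpha$, satisfy
$$
\mathbb E[Z'Z'^\top\mid\alpha]=Q',\qquad \mathbb E\phi'\phi'^\top\preceq Q',\qquad \operatorname{Cov}(Z'+\delta^{-1/2}\phi'\mid\alpha)=S_\alpha .
$$
Adding conditionally independent pairs shows that $\mathcal C$ is a convex cone. It is closed, because $Q'$ bounds the conditional covariances of $(Z',\phi')$.

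**Lemma B.2.** In probability,
$$
\sup_{V\in\mathbb R^{q\times k},\ \|V\|_F\le1}\operatorname{dist}\Big(\big(V^\top V,\,(\pi_\alpha^{-1}V^\top\Omega_\alpha V)_\alpha\big),\ \mathcal C\Big)\to0 .
$$

*Proof.* The distance from a point $x$ to $\mathcal C$ is the supremum of $-\langle\Lambda,x\rangle$ over the unit ball of the dual cone. The norms $\|\Omega_\alpha\|_{\rm op}$ are bounded with high probability. By a finite net, it therefore suffices to treat one $\Lambda=(\Lambda_0,(\Lambda_\alpha))$ in the dual cone. By strong asymptotic freeness, it then suffices to prove
$$
\Lambda_0\otimes1+\sum_\alpha\pi_\alpha^{-1}\Lambda_\alpha\otimes\omega_\alpha\succeq0. \tag{7}
$$

As in Lehner (1999), we work on the full Fock space. Its creation operators $\mathsf s_\alpha$ satisfy $\sum_\alpha\mathsf s_\alpha\mathsf s_\alpha^*\preceq1$. The free family is realized there by
$$
\omega_\alpha=(\sqrt{\pi_\alpha}+\delta^{-1/2}\mathsf s_\alpha)(\sqrt{\pi_\alpha}+\delta^{-1/2}\mathsf s_\alpha)^*
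$$
(Nica and Speicher, 2006). All coefficients are real, so we may test (7) on real vectors.

Take a $k$-tuple $V$ of Fock vectors and put $V_\alpha=\pi_\alpha^{-1/2}\mathsf s_\alpha^*V$. The quadratic form of (7) at $V$ is the pairing of $\Lambda$ with
$$
\big(\operatorname{Gram}(V),\ (\operatorname{Gram}(V+\delta^{-1/2}V_\alpha))_\alpha\big).
$$
Also $\sum_\alpha\pi_\alpha\operatorname{Gram}(V_\alpha)\preceq\operatorname{Gram}(V)$. Given $\alpha$, take $(Z',\phi')$ centered Gaussian with covariance $\operatorname{Gram}(V,V_\alpha)$. This shows that the displayed family lies in $\mathcal C$, so the pairing is nonnegative. ∎

## C. Below the critical value

### C.1 Proof of Proposition 3.3

We choose a large $J$ and a small $\eta$, and afterwards $\tau$. The constants $C$ below depend on none of these. All $o(1)$ terms tend to zero in probability, uniformly in $B$.

*Step 1: coordinates.* We define Gaussian vectors $G_j$ and finite partitions $\mathcal P_j$ recursively. Let $\mathbf u_j=(U,Y,G_1,\dots,G_j)$. Let $\mathcal P_j$ be a partition determined by $\mathbf u_j$, with cells of positive probability, which refines $\mathcal P_{j-1}$ and satisfies
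$$
\|\mathbf u_j-\mathbb E[\mathbf u_j\mid\mathcal P_j]\|\le\eta .
$$
Let $\psi_{j+1}$ list an orthonormal basis of $L^2(\mathcal P_j)\ominus L^2(\mathcal P_{j-1})$, where $L^2(\mathcal P_{-1})=\{0\}$. Let $G_{j+1}$ be a fresh standard Gaussian vector of the same dimension $d_{j+1}$.

Apply Lemma B.1 to $n$ independent copies of $\mathbf u_J$, with $\Gamma_j=I$ and $\mathcal I=(U_i,y_i)_{i\le n}$. The proposition is invariant under rotations of $\mathbb R^p$. So we may assume that
$$
X=[X_0,X_1,\dots,X_J,X_*],
$$
where $X_0$ has rows $U_i$. The number $d=\sum_jd_j$ is fixed. By the law of large numbers and Lemma B.1(b),
$$
\|X_j-\mathbf G_j-\delta^{-1/2}\Psi_j\|_{\rm op}=o(\sqrt n). \tag{8}
$$

*Step 2: splitting $B$.* Write $B=(B_0,\dots,B_J,B_*)$ in the corresponding row blocks. Some $j\in\{1,\dots,J\}$ has $\mathbb E\|B_j\|_F^2\le R^2/J$. Replace $B_j$ by $0$, $B_0$ by $a=\mathbb EB_0$, and $B_l$ by $w_l=\mathbb EB_l$ for $1\le l<j$. Keep $V=(B_{j+1},\dots,B_*)$.

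The second moment of $B$ does not increase. By (5), $\tilde H$ changes by at most $C(J^{-1/2}+\sqrt{(r+d)\tau})$.

By (8), up to $o(1)$ in empirical $L^2$ norm, the new fitted values are $M_i+\zeta_i$. Here $\zeta_i$ is row $i$ of $[X_{j+1},\dots,X_*]V$, and $M_i$ is the $i$th copy of
$$
M=a^\top U+Z+\delta^{-1/2}\phi,\qquad Z=\sum_{1\le l<j}w_l^\top G_l,\qquad \phi=\sum_{1\le l<j}w_l^\top\psi_l .
$$
Note that $\mathbb E\phi\phi^\top=\mathbb EZZ^\top$.

*Step 3: averaging over cells.* Let $\alpha$ range over the cells of $\mathcal P_{j-1}$, with probabilities $\pi_\alpha$ and sample counts $n_\alpha$. Let $y_\alpha$ and $M_\alpha$ be the population means of $Y$ and $M$ on cell $\alpha$. Replacing $(Y,M)$ by these means costs at most $(1+R)\eta$ in $L^2$. The same holds in the sample, up to $o(1)$.

With high probability, the columns of $\Psi_1,\dots,\Psi_j$ form a basis of the span of the cell indicators. Hence the $\zeta_i$ sum to zero on each cell. Put
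$$
S_\alpha=\frac1{n_\alpha}\sum_{i\in\alpha}\mathbb E\zeta_i\zeta_i^\top,\qquad Q'=\mathbb EV^\top V,
$$
where the expectations are over $B$.

For each $i$ in cell $\alpha$, take any law with the same first two moments as $M_\alpha+\zeta_i$. The uniform mixture of these laws has mean $M_\alpha$ and covariance $S_\alpha$. Together with Lemma A.1, this gives
$$
\tilde H(B)\ge\sum_\alpha\pi_\alpha\tilde\ell_{y_\alpha}(M_\alpha,S_\alpha)-C\big(J^{-1/2}+\eta+\sqrt{(r+d)\tau}\big)-o(1). \tag{9}
$$

*Step 4: the second bracket.* By Lemma B.1(a), up to a rotation, $[X_{j+1},\dots,X_*]$ is a fresh Gaussian matrix centered within each cell. Its cellwise Gram matrices are therefore independent Wishart matrices with $n_\alpha-1$ degrees of freedom.

Apply Lemma B.2 for each of the $J$ possible values of $j$. Since $\mathcal C$ is a convex cone, we may average over the random $V$. So $(Q',(S_\alpha))$ is within $o(1)$ of a point $(\bar Q',(\bar S_\alpha))\in\mathcal C$.

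For each $\alpha$, choose a centered law for $\zeta$ with covariance $\bar S_\alpha$ such that
$$
\mathbb E\ell_{y_\alpha}(M_\alpha+\zeta)\le\tilde\ell_{y_\alpha}(M_\alpha,\bar S_\alpha)+\eta .
$$
By Lemma A.1(1), we can write $\zeta=Z'+\delta^{-1/2}\phi'$, where $(Z',\phi')$ has the joint covariance that witnesses membership in $\mathcal C$. Draw $(Z',\phi')$ from this law, conditionally independently of $\mathbf u_{j-1}$ given its cell.

The resulting tuple satisfies conditions 1 and 2 of Definition 2.5 and has size at most $R+o(1)$. Rescaling by $1-o(1)$ makes it admissible. By Lemma A.1, its value exceeds the sum in (9) by at most $C\eta+o(1)$. Finally,
$$
\mathbb E|Z'|^2=\mathbb E\|V\|_F^2+o(1)\ge\operatorname{tr}\operatorname{Cov}(\operatorname{vec}B)-k(r+d)\tau-o(1).
$$
Choosing $J$ and $\eta$, and then $\tau$, completes the proof. ∎

### C.2 Proof of Theorem 2.6

*Reduction to finite $R$.* Suppose that $R=\infty$ and that the loss is coercive. The algorithm checks $\mathcal E$ and the inequality $\sigma_{\min}(X)\ge\frac12(1-\delta^{-1/2})\sqrt n$. It returns $-\infty$ if either fails. Otherwise $H(B)>H(0)$ outside a ball of constant radius $R_0$.

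By (6), after increasing $R_0$, tuples of size above $R_0$ have value above $\mathbb E\ell_Y(0)+1$. So replacing $R$ by $R_0$ changes neither $H_*$, nor $\mathcal V$, nor tightness.

*The algorithm.* Let $R<\infty$, and return $-\infty$ outside $\mathcal E$. Fix $\varepsilon>0$, take $\tau$ from Proposition 3.3, and set $\gamma=\varepsilon/(1+R^2)^2$.

Represent a random $B$ by the second moment matrix $\Xi$ of $(1,\operatorname{vec}B)$. The root of a search tree carries the convex set
$$
\{\Xi\succeq0:\ \Xi_{00}=1,\ \operatorname{tr}\Xi\le1+R^2\}.
$$
Each point of this set comes from a Gaussian $B$. The *value* of a node is the minimum of $\tilde H+\gamma\|\Xi\|_F^2$ over its set. The function $\tilde H$ is convex in $\Xi$, by mixing laws, and the penalty lies in $[0,\varepsilon]$.

A node is a leaf if its value exceeds $H(0)+\varepsilon$, which includes empty sets. It is also a leaf if its minimizer has covariance at most $\tau I$. Otherwise, pick a unit direction $u$ in which the minimizer has variance above $\tau$. For each $c\in\sqrt{\tau/2}\,\mathbb Z\cap[-R,R]$, create a child with the additional linear constraint
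$$
\mathbb E(\langle u,\operatorname{vec}B\rangle-c)^2\le\tau/2 .
$$
The output $\mathsf C$ is the smallest leaf value minus $\varepsilon$.

*The tree has bounded size.* The variance in direction $u$ is a $(1+2R)$-Lipschitz function of $\Xi$. So the minimizers at a parent and at its child are at distance at least $\tau/(2+4R)$. By strong convexity, the child's value is larger by at least $\gamma\tau^2/(2+4R)^2$. By (5), the values of internal nodes lie in an interval of bounded length. Hence the depth and the number of nodes are bounded independently of $n$.

*Validity and value.* Every deterministic feasible $B$ belongs to the set of some leaf, and $\tilde H(B)=H(B)$. Thus $\mathsf C\le H_*$ on every data set.

A leaf containing $B=0$ has value at most $H(0)+\varepsilon$. So the minimizer $B^\circ$ at the best leaf has covariance at most $\tau I$. By Proposition 3.3, with high probability,
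$$
\mathcal V-2\varepsilon\le\tilde H(B^\circ)-\varepsilon\le\mathsf C\le H_* . \tag{10}
$$

*Running time.* In the definition of $\tilde\ell$, allow only laws on the grid of mesh $n^{-2}$ in $[-n,n]^k$. Require their first and second moments to match only up to $1/n$. Subtract $1/n$ from the resulting objective and call it $\tilde H_n$. Each node is now a semidefinite program of polynomial size.

On $\mathcal E$, each fitted value has $L^2$ norm at most $3R\sqrt n$. Rounding to the grid gives $\tilde H_n\le H$ at deterministic $B$, for large $n$. For the finitely many smaller $n$, return $-\infty$. The tolerance changes covariances by $O(n^{-1/2})$, and so changes their square roots by $O(n^{-1/4})$. Lemma A.1 then gives $\tilde H_n\ge\tilde H-O(n^{-1/4})$. The argument above uses only convexity and these two inequalities. ∎

## D. Above the critical value

### D.1 Proof of Theorem 2.8

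Fix $\varepsilon>0$ and a tuple in normal form with $\mathbb E\ell_Y(T)+2\varepsilon\le h$. Put $\zeta=Z'+\delta^{-1/2}\phi'$ and $Q'=\mathbb EZ'Z'^\top$.

*Step 1: the testing problem.* For a large $J$, set
$$
\mathbf u=(U,Y,G_1,\dots,G_J),\qquad M=a^\top U+\sum_{j\le J}w_j^\top(G_j+\delta^{-1/2}\psi_j).
$$
Then $M+\zeta$ is close to $T$ in $L^2$. Let $\alpha$ be the cell of $\mathbf u$ in a finite partition into boxes, and let $\pi$ be its law. Take the partition fine enough that $(Y,M)$ is close in $L^2$ to a function of $\alpha$. Redrawing $\zeta$ from its conditional law given $\alpha$ then changes the value by an arbitrarily small amount.

Let $S_\alpha=\operatorname{Cov}(\zeta\mid\alpha)$. By Lemma A.1, $\zeta=S_\alpha^{1/2}\xi$ with $\xi$ standardized given $\alpha$. Every standardized law is a $W_2$-limit of the mixtures allowed in Section 2: discretize it, restandardize, and replace $\xi$ by $\sqrt{1-\eta_0^2}\,\xi+\eta_0g$. We can therefore choose the laws $\nu_\alpha$ so that
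$$
\mathbb E\,\ell_Y(M+S_\alpha^{1/2}\xi)\le\mathbb E\ell_Y(T)+\varepsilon\qquad\text{when }\xi\mid\mathbf u\sim\nu_\alpha. \tag{11}
$$

*Step 2: a linear representation.* Write $Z'=Q'^{1/2}g$, with $g$ standardized given $\alpha$. Since $\mathbb E\phi'\phi'^\top\preceq Q'$, the vector $\chi=(Q'^{1/2})^+\phi'$ satisfies $\phi'=Q'^{1/2}\chi$ and $\mathbb E\chi\chi^\top\preceq I$.

Let $A_\alpha=\mathbb E[\chi g^\top\mid\alpha]$ and $A'_\alpha=\operatorname{Cov}(\chi-A_\alpha g\mid\alpha)^{1/2}$. The $k\times2k$ matrix
$$
N_\alpha=Q'^{1/2}\,[\,I+\delta^{-1/2}A_\alpha,\ \ \delta^{-1/2}A'_\alpha\,]
$$
satisfies $N_\alpha N_\alpha^\top=S_\alpha$. Hence $N_\alpha=S_\alpha^{1/2}O_\alpha$ for some $O_\alpha$ with orthonormal rows.

*Step 3: the map.* We choose a large integer $L$, then a small $\eta$, then a small $\kappa$. Given a sample $(\alpha_i,z_i)$, draw $\mathbf u_i$ from the law of $\mathbf u$ given $\alpha=\alpha_i$, by rejection sampling. This defines $U_i$, $y_i$ and $M_i$.

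Draw $k\times m$ matrices $g_{il},g'_{il}$, $l\le L$, from the standard Gaussian law conditioned on
$$
O_{\alpha_i}\,\frac1{\sqrt L}\sum_{l=1}^L\begin{pmatrix}g_{il}\\ g'_{il}\end{pmatrix}=z_i. \tag{12}
$$
The linear map in (12) has orthonormal rows. Under the null, the whole array is thus standard Gaussian and independent of $\mathbf u_i$. Under the alternative, given $(\theta,\mathbf u_i)$, it is standardized and subgaussian, with a constant independent of $m$.

Set
$$
\chi_{i1}=0,\qquad \chi_{i,l+1}=A_{\alpha_i}g_{il}+A'_{\alpha_i}g'_{il}.
$$
Apply the construction of Section B.1 with $J+L$ blocks:

- For $j\le J$, the rows of $\mathbf G_j$ and $\Psi_j$ are the copies of $G_j$ and $\psi_j$, and $\Gamma_j=\mathbb E\psi_j\psi_j^\top$.
- For $j=J+l$, the rows are $\operatorname{vec}g_{il}$ and $\operatorname{vec}\chi_{il}$. Here $\Gamma_{J+1}=0$, and $\Gamma_{J+l}=I_m\otimes\mathbb E\chi\chi^\top$ for $l\ge2$.

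To make $\psi_j$ computable, replace it in $\Psi_j$ by a step function of the same variables on finitely many boxes, at $L^2$ distance at most $\eta/4$.

Multiply the output by an independent Haar matrix. Use its rows as the coordinates of the $x_i$ orthogonal to $W$, and set $W^\top x_i=U_i$.

Under the null, Lemma B.1(a) applies with $\mathcal I=(U_i,y_i,g'_{il})_{i,l}$. The data therefore have exactly the law of the index model.

*Step 4: the columns.* We check the conditions of Lemma B.1(b) under both hypotheses, conditioning on $\theta$ under the alternative. The rows are i.i.d. For $i\le j$, the population versions of
$$
\Psi_i^\top\Psi_j/n=1_{i=j}\Gamma_j,\qquad \Psi_i^\top\mathbf G_j/n=0,\qquad \mathbf G_j^\top\mathbf G_j/n=I
$$
hold, up to the step function error. This follows from Lemma 3.1 and from the fact that the array is standardized given $\mathbf u_i$.

The sampling errors are of three kinds.

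- Between two of the first $J$ blocks, the error is $o(1)$ by the law of large numbers.
- Between two of the last $L$ blocks, it is at most $C\sqrt{m/n}$ in operator norm, with high probability. This is the subgaussian sample covariance bound (Vershynin, 2012, Theorem 5.39 and Remark 5.40).
- For a mixed pair, condition on the $\mathbf u_i$. Each column from the first $J$ blocks has norm $O(\sqrt n)$. Its product with a later block, divided by $n$, is a centered subgaussian vector in $\mathbb R^{km}$ with constant $O(n^{-1/2})$. Its norm is at most $C\sqrt{m/n}$ with high probability.

These constants do not depend on $\kappa$. For small $\kappa$ we conclude that, with high probability,
$$
\|X_j-\mathbf G_j-\delta^{-1/2}\Psi_j\|_{\rm op}\le C_{J+L,\delta}\,\eta\sqrt n\qquad(j\le J+L). \tag{13}
$$

*Step 5: the planted parameter.* Work in the coordinates before the final rotation. For a unit vector $u\in\mathbb R^m$, define $B(u)$ by row blocks. Its first blocks are $a,w_1,\dots,w_J$, and its block for $X_*$ is zero. For each $l\le L$, the transpose of its block $J+l$ is the map
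$$
\operatorname{vec}g\ \mapsto\ L^{-1/2}Q'^{1/2}gu .
$$
Then
$$
\|B(u)\|_F^2=\|a\|_F^2+\sum_{j\le J}\|w_j\|_F^2+\operatorname{tr}Q'\le R^2 .
$$
By (12) and the definition of $\chi_{il}$,
$$
\frac{Q'^{1/2}}{\sqrt L}\sum_{l=1}^L(g_{il}+\delta^{-1/2}\chi_{il})\,u=S_{\alpha_i}^{1/2}z_iu-\frac{Q'^{1/2}\chi_{i,L+1}u}{\sqrt{\delta L}} .
$$
Take $u=\theta$ under the alternative, and any fixed $u$ under the null. The last term has empirical mean square at most $\operatorname{tr}Q'/L+o(1)$. With (13), we obtain
$$
B(u)^\top x_i=M_i+S_{\alpha_i}^{1/2}z_iu+e_i,\qquad \Big(\frac1n\sum_i|e_i|^2\Big)^{1/2}\le\sqrt{\frac{\operatorname{tr}Q'}{L}}+C\eta+o(1), \tag{14}
$$
where $C$ does not depend on $\eta$ or $\kappa$.

Under the alternative, $z_i\theta\sim\nu_{\alpha_i}$ given $\mathbf u_i$. Take $L$ large and then $\eta$ small. By (11), (14), Assumption 2.4 and the law of large numbers, with high probability,
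$$
H_*\le H(B(\theta))\le\mathbb E\ell_Y(T)+2\varepsilon\le h .
$$

Finally, given a certificate, reject the null when $\mathsf C\le h$ on the constructed data. This test has power $1-o(1)$. Its level is $1-\mathbb P(\mathsf C>h)$, where the probability is under the index model. Hypothesis 2.7 therefore forces $\mathbb P(\mathsf C>h)\to0$. ∎

### D.2 Proof of Theorem 2.9

As in Section C.2, we may assume $R<\infty$. Take a minimizing sequence and put each of its tuples in normal form. The sequence is still minimizing, so tightness gives $\|Z'\|\to0$.

Run the construction of Section D.1 under the null. In (14), the term $S_{\alpha_i}^{1/2}z_iu$ has $L^2$ norm $\|\zeta\|\le2\|Z'\|$, as does $S_\alpha^{1/2}\xi$ in (11). Hence, for data from the index model,
$$
H_*\le\mathbb E\ell_Y(T)+2\varepsilon+C\|Z'\|
$$
with high probability. Together with Theorem 2.6, this gives $H_*\to\mathcal V$.

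Now run the algorithm of Section C.2 with accuracy $\varepsilon'$, and return $\hat B=\mathbb EB^\circ$. This matrix is feasible by Jensen's inequality. By (10), $\tilde H(B^\circ)\le\mathcal V+2\varepsilon'$ with high probability.

Proposition 3.3 then gives a tuple of value at most $\mathcal V+3\varepsilon'$ with
$$
\mathbb E|Z'|^2\ge\mathbb E\|B^\circ-\hat B\|_F^2-\varepsilon' .
$$
By tightness, $\mathbb E\|B^\circ-\hat B\|_F^2\le f(\varepsilon')$ for a deterministic function $f$ with $f(0+)=0$. Then (5) and (10) give
$$
H(\hat B)\le\mathsf C+\varepsilon'+C\sqrt{f(\varepsilon')}.
$$
Take $\varepsilon'$ small. ∎

## E. Explicit cases and the low-degree bound

### E.1 Proof of Corollary 4.1

Fix $y$ and a sequence $|t_j|\to\infty$ with $\ell_y(t_j)/t_j^2\to0$. Let $T$ have mean $\mu$ and variance $s_0^2<s^2$. Mix its law with an atom at $t_j$ of mass $(s^2-s_0^2)/t_j^2$. The mean and variance of the mixture tend to $\mu$ and $s^2$, and its expected loss tends to $\mathbb E\ell_y(T)$.

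By Lemma A.1, $\tilde\ell_y(\mu,s^2)$ is therefore nonincreasing in $s$. It decreases from $\ell_y(\mu)$ to $\ell_y^{**}(\mu)$. In (4), every constant $s\ge0$ is feasible. Let $s\to\infty$ and use dominated convergence. The reverse inequality follows from $\tilde\ell_y(\mu,s^2)\ge\ell_y^{**}(\mu)$. ∎

### E.2 Proof of Corollary 4.2

For an admissible tuple of size $\varsigma$, independence gives $\mathbb E[(aU+Z+Z')^2\mid Y]=\varsigma^2$. So $s=\mathbb E[T^2\mid Y]^{1/2}$ satisfies $\|s-\varsigma\|\le\varsigma/\sqrt\delta$. Since $Y\ge0$, we also have $\mathbb E(|T|-Y)^2\ge\|s-Y\|^2$.

Conversely, suppose that $\|s-\rho\|\le\rho/\sqrt\delta$, and let $\xi$ be an independent random sign. The tuple $(0,0,0,\rho\xi,\sqrt\delta(s-\rho)\xi)$ is admissible and has value at most $\|s-Y\|^2$. Therefore
$$
\sqrt{\mathcal V}=\inf_{\rho\ge0}\big(\|Y-\rho\|-\rho/\sqrt\delta\big)_+=\Big(\sqrt{(1-\delta^{-1})\operatorname{Var}Y}-\delta^{-1/2}\,\mathbb EY\Big)_+ .
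$$

For the second claim, $nH_*$ is the smallest squared distance from the column space of $X$ to one of the $2^n$ vectors $(\pm y_i)_i$. For each such vector, this squared distance divided by $\sum_iy_i^2$ has the law $\mathrm{Beta}(\frac{n-p}2,\frac p2)$. It is below $c$ with probability at most $(C_\delta c)^{(n-p)/2}$. A union bound with small $c$ finishes the proof. ∎

### E.3 Proof of Corollary 4.3

The quotient defining $\lambda$ is $q(u,t)=\int_0^1(1-x)\varrho''(u+xt)\,dx$. Hence $\lambda$ is bounded and uniformly continuous.

Suppose that $\mathbb E\lambda(\mathsf e)>0$. For an admissible tuple, put $b^2=(a-\beta)^2+\|Z\|^2+\|Z'\|^2$. Given $\mathsf e$, the variable $(a-\beta)U+Z+Z'$ has mean zero and variance $b^2$. It is within $b/\sqrt\delta$ of $T-\beta U$ in $L^2$. The definition of $\lambda$ thus gives
$$
\mathbb E\varrho(Y-T)\ge\mathbb E\varrho(\mathsf e)-Cb/\sqrt\delta+b^2\big(\mathbb E\lambda(\mathsf e)-C/\sqrt\delta\big).
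$$
Since $\mathcal V\le\mathbb E\varrho(\mathsf e)$, every tuple of value at most $\mathcal V+1/\delta$ has $b=O(\delta^{-1/2})$ as $\delta\to\infty$.

For such a tuple, let $M=aU+Z+\phi/\sqrt\delta$. The tuple $(a,Z,\phi,0,0)$ is admissible, so $\mathbb E\varrho(Y-M)\ge\mathcal V$. Expanding around $Y-M$ gives
$$
\mathbb E\varrho(Y-T)\ge\mathcal V+\|Z'\|^2\big(\mathbb E\lambda(Y-M)-C/\sqrt\delta\big).
$$
As $\|Y-M-\mathsf e\|\le2b$, the last factor is at least $\mathbb E\lambda(\mathsf e)/2$ for large $\delta$. This proves tightness.

Suppose that $\mathbb E\lambda(\mathsf e)<0$. Choose $t=t(\mathsf e)$, taking finitely many nonzero values, with $\mathbb Eq(\mathsf e,t)<0$. Let $Z'=-t$ with conditional probability $\rho^2/(t^2+\rho^2)$, and $Z'=\rho^2/t$ otherwise. Its conditional mean is $0$ and its conditional variance is $\rho^2$.

For small $\rho$, the tuple $(\beta,0,0,Z',0)$ is admissible for every $\delta$. Its value is $\mathbb E\varrho(\mathsf e)+\rho^2\,\mathbb Eq(\mathsf e,t)+O(\rho^4)$. ∎

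### E.4 Low-degree tests

**Lemma E.1.** In the testing problem of Section 2, let $n=O(m)$ and $D=o(m)$. Let $f$ be a polynomial of degree at most $D$ in the $z_i$, with coefficients that depend arbitrarily on the labels. Then, uniformly in $f$,
$$
|\mathbb E_{\rm alt}f-\mathbb E_{\rm null}f|\le o(1)\sqrt{\operatorname{Var}_{\rm null}f}.
$$

*Proof.* Expand the one-sample likelihood ratio given $\theta$ in Hermite polynomials of $z$. The first two moments match, so it equals $1+\sum_{j\ge3}\mathcal L_{\theta,j}$. Moreover,
$$
\mathbb E_{\rm null}\mathcal L_{\theta,j}\mathcal L_{\theta',j}=c_j\langle\theta,\theta'\rangle^j,\qquad c_j\ge0 .
$$
The sum $c=\sum_jc_j$ is the average of $\chi^2(\nu_\alpha\,\|\,N(0,I_k))$, which is finite.

Let $\theta,\theta'$ be independent and uniform, so that $\mathbb E|\langle\theta,\theta'\rangle|^{3s}\le(Cs/m)^{3s/2}$. A term of total degree at most $D$ involves at most $D/3$ samples. The nonconstant part of the likelihood ratio of degree at most $D$ therefore has squared norm at most
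$$
\sum_{1\le s\le D/3}\binom nsc^s\,\mathbb E|\langle\theta,\theta'\rangle|^{3s}\le\sum_{s\ge1}\Big(\frac{Cn\sqrt D}{m^{3/2}}\Big)^s=o(1).
$$
The claim follows from the Cauchy–Schwarz inequality. ∎
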